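\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\C{\mathcal C}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bobo}{\beta\omega\times\beta\omega}
\newcommand{\inj}{\mathbin{\hat{\otimes}_\varepsilon}}

\title[Complemented copies of $\mathcal C(G)$ in $\mathcal C(K\times L)$]{Complemented copies of $\mathcal C(G)$ in Banach spaces $\mathcal C(K\times L)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Plebanek, Rondo\v{s}, and Sobota that $\C(G)$ is isometric to a complemented subspace of $\C(K_1\times K_2)$ whenever the compact group $G$ is a continuous image of each of the compact spaces $K_1$ and $K_2$. The projection is a conditional expectation with respect to a product measure. It preserves continuity because it takes elementary tensors to convolutions.
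\end{abstract}

\maketitle

\section{Introduction}

A subspace of a Banach space is \emph{complemented} if it is the range of a bounded projection. The space $\C(K)$ of continuous real functions on a compact space $K$ may have few such subspaces. For instance, it follows from a theorem of Grothendieck \cite{Gro53} that no copy of $c_0$ is complemented in $\C(\beta\omega)=\ell_\infty$; see Gonz\'alez and Kania \cite{GK21} for a survey of this phenomenon.

Products behave differently. Cembranos \cite{Ce84} and Freniche \cite{Fr84} found a complemented copy of $c_0$ in $\C(K_1\times K_2)$ whenever both factors are infinite, and another proof was given by K\k{a}kol, Sobota, and Zdomskyy \cite{KSZ}. Plebanek, Rondo\v{s}, and Sobota \cite[Theorem 1.1]{PRS} went much further with the following result, of which we give a new proof in Section \ref{mainproof}.

\begin{thm}[Plebanek--Rondo\v{s}--Sobota]\label{main}
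Suppose that $f_1\colon K_1\to G$ and $f_2\colon K_2\to G$ are continuous surjections of compact spaces onto a compact group. Then $\C(G)$ is isometric to a complemented subspace of $\C(K_1\times K_2)$.

More precisely, the isometric embedding
\[T\colon\C(G)\to\C(K_1\times K_2),\qquad (Th)(s,t)=h\big(f_1(s)f_2(t)\big),\]
has a linear left inverse $S$ of norm one.
\end{thm}

The group need not be abelian or metrizable. Taking for $G$ a power of the circle, the authors of \cite{PRS} deduce that $\C([0,1])$ embeds complementably into $\C(K_1\times K_2)$ if neither factor is scattered, and that $\C([0,1]^\kappa)$ embeds complementably into $\C(\bobo)$ for $1\le\kappa\le\mathfrak c$. This settled two problems of Alspach and Galego \cite{AG}.

The only earlier proof of Theorem \ref{main} known to us is the original one. Laguna-Ricart \textit{et al.} \cite[Section 4]{LMRS} recently observed that it yields a positive projection of norm one. That proof builds $S$ pointwise, by placing a probability measure on every fibre of a map $K_1\times K_2\to G$. It starts from special liftings of the Haar measure, for which every Borel subset of $K_i$ can be approximated by preimages of Borel subsets of $G$ \cite[Proposition 2.1]{PRS}. Each fibre measure is then obtained as the limit of a net indexed by the finite Borel partitions of $G$. A convergence criterion for measures with fixed marginals shows that these limits exist and vary continuously \cite[Lemmas 2.3 and 3.2--3.6]{PRS}.

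Our argument needs none of these steps. We lift the Haar measure to $K_1$ and $K_2$ in an \emph{arbitrary} way, form the product of the two liftings, and let $S$ be the conditional expectation given $f_1(s)f_2(t)$. It is then automatic that $S$ is a contraction and that $ST$ is the identity. The one thing to check is that $S$, which a priori maps into $L_\infty(G)$, has continuous functions as values. This comes from a familiar rule of probability theory: the density of a product of independent group-valued random variables is the convolution of their densities.

The embedding $T$ (up to inversion and the order of the factors) and the idea of lifting the Haar measure are taken from \cite{PRS}, and a form of the continuity of convolutions is used there too \cite[Lemma 3.1]{PRS}. Left inverses such as $S$ are the regular averaging operators of Pe{\l}czy\'nski \cite{Pe68}. For $K_1=K_2=G$, the pair of maps $h\mapsto h(xy)$ and $a\otimes b\mapsto a*b$ is classical in the theory of tensor algebras, see Varopoulos \cite{Va67} and, for non-abelian groups, Spronk and Turowska \cite{ST02}. What we add is the observation that conditioning a single product measure replaces the whole construction of the fibre measures.

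Section \ref{further}, which is not needed for the proof, recovers such measures from $S$ and records an extension of Theorem \ref{main} to injective tensor products.

\section{Preliminaries}

Compact spaces are Hausdorff and scalars are real. We write $P(K)$ for the set of regular Borel probability measures on a compact space $K$. By the Riesz representation theorem, these are the norm-one functionals on $\C(K)$ which take the value $1$ at the constant function $1$. If $g\colon K\to L$ is a continuous map of compact spaces and $\nu\in P(K)$, then the \emph{image} $g[\nu]\in P(L)$ is determined by
\[\int_L h\dd g[\nu]=\int_K h\circ g\dd\nu,\qquad h\in\C(L).\]

For $u\in\C(K)$ and $v\in\C(L)$ put $(u\otimes v)(s,t)=u(s)v(t)$. By the Stone--Weierstrass theorem, these functions span a dense subspace of $\C(K\times L)$. In particular, integrating a function from $\C(K\times L)$ in one variable against a finite signed measure gives a continuous function of the other variable, and its two iterated integrals agree. Indeed, both facts are clear for $u\otimes v$ and pass to sums and uniform limits.

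From now on, $G$ is a compact group and $\lambda\in P(G)$ is its Haar measure, which is invariant under left translations, right translations, and inversion \cite[Theorem 5.14]{Rudin}. The spaces $L_p(G)$ are taken with respect to $\lambda$, and $\C(G)$ is dense in $L_p(G)$ for $p=1,2$. Every nonempty open set has positive measure, as finitely many of its translates cover $G$. Hence $\C(G)$ is isometrically a closed subspace of $L_\infty(G)$.

We use two textbook facts, and include their proofs. The first is the existence of conditional expectations.

\begin{lemma}\label{expectation}
Let $K$ be a compact space, $g\colon K\to G$ a continuous map, and $\nu\in P(K)$ a measure with $g[\nu]=\lambda$. For every $u\in\C(K)$ there is a unique $E_gu\in L_\infty(G)$ such that
\begin{equation}\label{eq:E}
\int_K u\cdot(h\circ g)\dd\nu=\int_G(E_gu)\cdot h\dd\lambda\quad\text{for all }h\in\C(G).
\end{equation}
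The map $E_g\colon\C(K)\to L_\infty(G)$ is a linear contraction, and $E_g(k\circ g)=k$ for every $k\in\C(G)$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:E} is linear in $h$, and its modulus is at most $\|u\|_\infty\int_K|h|\circ g\dd\nu=\|u\|_\infty\|h\|_1$. It therefore extends uniquely to an element of $L_1(G)^\ast=L_\infty(G)$, of norm at most $\|u\|_\infty$. Linearity of $E_g$ follows from uniqueness. So does the last assertion, since for $u=k\circ g$ the left-hand side equals $\int_G kh\dd\lambda$.
\end{proof}

The second fact concerns the \emph{convolution}
\[(a*b)(z)=\int_G a(x)\,b(x^{-1}z)\dd\lambda(x),\qquad z\in G.\]

\begin{lemma}\label{convolution}
If $a,b\in L_2(G)$, then $a*b\in\C(G)$ and, for all $h\in\C(G)$,
\begin{equation}\label{eq:conv}
\int_G a(x)\int_G b(y)\,h(xy)\dd\lambda(y)\dd\lambda(x)=\int_G(a*b)\cdot h\dd\lambda.
\end{equation}
\end{lemma}

\begin{proof}
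If $a$ and $b$ are continuous, then so is $a*b$, and \eqref{eq:conv} follows by substituting $y=x^{-1}z$ and changing the order of integration. In general, the Cauchy--Schwarz inequality and the invariance of $\lambda$ give $|(a*b)(z)|\le\|a\|_2\|b\|_2$ for every $z\in G$. Thus, if $a_n,b_n\in\C(G)$ converge to $a,b$ in $L_2(G)$, then $a_n*b_n\to a*b$ uniformly, and both assertions pass to the limit.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{mainproof}

Define $\rho\colon K_1\times K_2\to G$ by $\rho(s,t)=f_1(s)f_2(t)$. This map is continuous and onto, so $Th=h\circ\rho$ defines an isometric embedding.

\subsection{The operator $S$.}
Let $i\in\{1,2\}$. Since $f_i$ is onto, $h\circ f_i\mapsto\int_Gh\dd\lambda$ is a well-defined norm-one functional on the subspace $\{h\circ f_i\colon h\in\C(G)\}$ of $\C(K_i)$, and it sends $1$ to $1$. Any Hahn--Banach extension of it is a measure $\mu_i\in P(K_i)$ with $f_i[\mu_i]=\lambda$. Let $\mu\in P(K_1\times K_2)$ be the product measure, that is, the functional
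\[\C(K_1\times K_2)\ni F\mapsto\int_{K_1}\int_{K_2}F(s,t)\dd\mu_2(t)\dd\mu_1(s).\]
We have $\rho[\mu]=\lambda$, because for all $h\in\C(G)$ and $s\in K_1$,
\[\int_{K_2}h\big(f_1(s)f_2(t)\big)\dd\mu_2(t)=\int_Gh\big(f_1(s)y\big)\dd\lambda(y)=\int_Gh\dd\lambda.\]
Hence Lemma \ref{expectation} provides a linear contraction
\[S=E_\rho\colon\C(K_1\times K_2)\to L_\infty(G)\]
such that $STh=h$ for every $h\in\C(G)$.

\subsection{The range of $S$.}
It remains to show that $S$ maps into $\C(G)$. As $\C(G)$ is closed in $L_\infty(G)$, it suffices by density to consider $S(u\otimes v)$ for $u\in\C(K_1)$ and $v\in\C(K_2)$. Let $a=E_{f_1}u$ and $b=E_{f_2}v$ be given by Lemma \ref{expectation} for the measures $\mu_1$ and $\mu_2$. For every $h\in\C(G)$,
\begin{align*}
\int(u\otimes v)\cdot(h\circ\rho)\dd\mu
&=\int_{K_1}u(s)\int_{K_2}v(t)\,h\big(f_1(s)f_2(t)\big)\dd\mu_2(t)\dd\mu_1(s)\\
&=\int_{K_1}u(s)\int_Gb(y)\,h\big(f_1(s)y\big)\dd\lambda(y)\dd\mu_1(s)\\
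&=\int_Ga(x)\int_Gb(y)\,h(xy)\dd\lambda(y)\dd\lambda(x)\\
&=\int_G(a*b)\cdot h\dd\lambda.
\end{align*}
The second equality is \eqref{eq:E} for $f_2$ and the continuous function $y\mapsto h(f_1(s)y)$. The third is \eqref{eq:E} for $f_1$ and the continuous function $x\mapsto\int_Gb(y)h(xy)\dd\lambda(y)$. The fourth is \eqref{eq:conv}. By the uniqueness in Lemma \ref{expectation},
\[S(u\otimes v)=a*b,\]
and this function is continuous by Lemma \ref{convolution}.

Thus $S\colon\C(K_1\times K_2)\to\C(G)$ is a left inverse of $T$ of norm one, and $TS$ is a norm-one projection onto the isometric copy $T[\C(G)]$ of $\C(G)$. \qed

\section{Further results and remarks}\label{further}

\subsection{Measures on the fibres}
A continuous family of fibre measures, whose construction is the main task in \cite{PRS}, can now be read off from $S$. For $y\in G$, the functional $\phi(y)\colon F\mapsto(SF)(y)$ is contractive and sends $1$ to $1$, so it belongs to $P(K_1\times K_2)$. In particular, our projection is also positive. The map $\phi$ is weak$^\ast$ continuous because every $SF$ is continuous. Finally, the identity $STh=h$ says that $\rho[\phi(y)]$ is the Dirac measure at $y$, so $\phi(y)$ is concentrated on $\rho^{-1}(y)$.

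\subsection{Injective tensor products}
Saab and Saab \cite{SS86} extended the Cembranos--Freniche theorem to injective tensor products. Theorem \ref{main} has a similar extension. It depends only on the form of $T$, and so could also be derived from the proof in \cite{PRS}. We use two standard facts \cite[Chapter 3]{Ryan}: $\C(K)\inj\C(L)=\C(K\times L)$ isometrically, and bounded operators $A,B$ induce an operator $A\otimes B$ of norm $\|A\|\|B\|$ between the injective tensor products.

\begin{cor}
If Banach spaces $X_1$ and $X_2$ both contain isomorphic copies of $\C(G)$, then $\C(G)$ is isomorphic to a complemented subspace of $X_1\inj X_2$. If both copies are isometric, then $\C(G)$ is isometric to the range of a norm-one projection on $X_1\inj X_2$.
\end{cor}

\begin{proof}
Let $K$ be the \v{C}ech--Stone compactification of $G$ with the discrete topology, and let $f\colon K\to G$ be the continuous extension of the identity. Take $T$ and $S$ from Theorem \ref{main} for $f_1=f_2=f$. Then $T=(j\otimes j)\Delta$, where $jh=h\circ f$ and $(\Delta h)(x,y)=h(xy)$ for $h\in\C(G)$.

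Let $J_i\colon\C(G)\to X_i$ be the given embeddings. Since $\C(K)=\ell_\infty(G)$, the Hahn--Banach theorem, applied in each coordinate, gives operators $U_i\colon X_i\to\C(K)$ with $U_iJ_i=j$ and $\|U_i\|\le\|J_i^{-1}\|$. Hence $S(U_1\otimes U_2)$ is a left inverse of
\[(J_1\otimes J_2)\Delta\colon\C(G)\to X_1\inj X_2.\]
If $J_1$ and $J_2$ are isometries, then both of these operators are contractions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D.E. Alspach, E.M. Galego, \emph{Geometry of the Banach spaces $C(\beta\mathbb N\times K,X)$ for compact metric spaces $K$}, Studia Math. 207 (2011), 153--180.

\bibitem{Ce84} P. Cembranos, \emph{$C(K,E)$ contains a complemented copy of $c_0$}, Proc. Amer. Math. Soc. 91 (1984), 556--558.

\bibitem{Fr84} F.J. Freniche, \emph{Barrelledness of the space of vector valued and simple functions}, Math. Ann. 267 (1984), 479--486.

\bibitem{GK21} M. Gonz\'alez, T. Kania, \emph{Grothendieck spaces: the landscape and perspectives}, Jpn. J. Math. 16 (2021), 247--313.

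\bibitem{Gro53} A. Grothendieck, \emph{Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. 5 (1953), 129--173.

\bibitem{KSZ} J. K\k{a}kol, D. Sobota, L. Zdomskyy, \emph{On complementability of $c_0$ in spaces $C(K\times L)$}, Proc. Amer. Math. Soc. 152 (2024), 3777--3784.

\bibitem{LMRS} J. Laguna-Ricart, G. Mart\'inez-Cervantes, J. Rondo\v{s}, A. Salguero-Alarc\'on, \emph{A positive version of Miljutin's theorem}, arXiv:2609.14148.

\bibitem{Pe68} A. Pe{\l}czy\'nski, \emph{Linear extensions, linear averagings, and their applications to linear topological classification of spaces of continuous functions}, Dissertationes Math. 58 (1968).

\bibitem{PRS} G. Plebanek, J. Rondo\v{s}, D. Sobota, \emph{Complemented subspaces of Banach spaces $\mathcal C(K\times L)$}, arXiv:2405.19120.

\bibitem{Rudin} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

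\bibitem{Ryan} R.A. Ryan, \emph{Introduction to Tensor Products of Banach Spaces}, Springer, 2002.

\bibitem{SS86} E. Saab, P. Saab, \emph{On complemented copies of $c_0$ in injective tensor products}, Contemp. Math. 52 (1986), 131--135.

\bibitem{ST02} N. Spronk, L. Turowska, \emph{Spectral synthesis and operator synthesis for compact groups}, J. London Math. Soc. (2) 66 (2002), 361--376.

\bibitem{Va67} N.Th. Varopoulos, \emph{Tensor algebras and harmonic analysis}, Acta Math. 119 (1967), 51--112.

\end{thebibliography}

\end{document}
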